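\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\One}{\mathrm{I}}
\newcommand{\Two}{\mathrm{II}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\pn}{\mathrm{pn}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Fil}{Fil}
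\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the codimension two formula\\ for tensor products of Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the tensor product of two or three Hida families, Lei and Palvannan expressed the codimension two cycle cut out by a pair of $p$-adic $L$-functions in terms of two pseudo-null modules and some local factors. We give a short proof of their theorem. The main conjectures force a certain global cohomology group to be free of rank one, and every term of the formula can be read off from the ideal generated by the coordinates of a generator. A brief further argument removes the Gorenstein hypothesis from the theorem.
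\end{abstract}

\tableofcontents

\section{Introduction}

Higher codimension Iwasawa theory, which goes back to Bleher et al.\ \cite{BCG}, seeks to measure pseudo-null Iwasawa modules by means of $p$-adic $L$-functions. Lei and Palvannan \cite[Theorem 1]{LP22} proved a result of this kind for tensor products of Hida families. We give a new proof, and we start by recalling their setting.

Fix a prime $p\geq 5$ and ordinary cuspidal Hida families $F$, $G$, $H$ over $\Q$. Their normalized coefficient rings $R_F$, $R_G$, $R_H$ are finite over $O[[x_F]]$, $O[[x_G]]$, $O[[x_H]]$, where $O$ is the integral closure of $\Z_p$ in each of them. Two hypotheses are in force for each family.
\begin{description}
\item[IRR ---] Its residual representation is absolutely irreducible.
\item[$p$-DIS ---] On a decomposition group at $p$, the semi-simplification of its residual representation is not scalar.
\end{description}
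Let $\Sigma$ be a finite set of places containing $p$, $\infty$ and the primes dividing the tame levels. Write $G_\Sigma$ for the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$, write $G_v$ for the absolute Galois group of $\Q_v$, and let $\Sigma_0=\Sigma\setminus\{p,\infty\}$.\footnote{Since $p$ is odd, adding $\infty$ to $\Sigma_0$ would change neither the Selmer groups nor the formula.} The two hypotheses provide a free $R_F$-module $L_F$ of rank two with an odd action of $G_\Sigma$, and a $G_p$-stable rank one direct summand $\Fil L_F$ of this $R_F$-module. The same holds for $G$ and $H$.

Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension of $\Q$, let $\kappa:G_\Sigma\to\Gamma\subset O[[\Gamma]]^\times$ be the tautological character, and let $\psi:G_\Sigma\to O^\times$ be a character of finite order. Completed tensor products are over $O$, and $(\cdot)^\vee$ is the Pontryagin dual.

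\subsection*{Two Hida families}

Put $R=(R_F\hotimes R_G)[[\Gamma]]$ and $L=L_F\hotimes L_G\hotimes O[[\Gamma]](\psi\kappa^{-1})$. Suppressing the last tensor factor, set
\[
\Fil_\One L=\Fil L_F\hotimes L_G,\qquad \Fil_\Two L=L_F\hotimes\Fil L_G .
\]
Here $\theta_\One$ and $\theta_\Two$ are Hida's three-variable Rankin--Selberg $p$-adic $L$-functions with $F$, respectively $G$, dominant, normalized as in \cite{LP22}.

\subsection*{Three Hida families}

Put $R=(R_F\hotimes R_G\hotimes R_H)[[\Gamma]]$ and $L=L_F\hotimes L_G\hotimes L_H\hotimes O[[\Gamma]](\psi\kappa^{-1})$. Set $\Fil_\One L=\Fil L_F\hotimes L_G\hotimes L_H$. Let $\Fil_\Two L$ be the sum of the three submodules obtained by applying $\Fil$ to two of the three factors. Here $\theta_\One$ is the conjectural four-variable unbalanced $p$-adic $L$-function with $F$ dominant, and $\theta_\Two$ is the balanced one.

\subsection{Main results}

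In both cases it is part of the setting of \cite{LP22} that $R$ is an integrally closed domain, and we keep this convention. A finitely generated $R$-module $M$ is pseudo-null if $M_\fp=0$ for all primes $\fp$ of height at most one. It then has a cycle
\[
c_2(M)=\sum_{\mathrm{height}(\cQ)=2}\len_{R_\cQ}(M_\cQ)\cdot\cQ
\]
in the free abelian group $Z^2(R)$ on the primes of height two. We write $M_\pn$ for the largest pseudo-null submodule of any finitely generated $M$. The remaining notation is explained after the statement.

\begin{Theorem}[Lei--Palvannan]\label{main}
In either of the two settings, assume IRR, $p$-DIS and the following.
\begin{description}
\item[MC ---] For $j\in\{\One,\Two\}$, the element $\theta_j$ is non-zero and lies in $R$, the module $\Sel_j(\Q,D)^\vee$ is torsion, and $\Div\left(\Sel_j(\Q,D)^\vee\right)=\Div(\theta_j)$.
\item[GCD ---] The ideal $(\theta_\One,\theta_\Two)$ has height at least two.
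\item[GOR ---] $R_F$, $R_G$ and $R_H$ are Gorenstein.
\item[Loc$_p$(0) ---] No Jordan--H\"older factor of the residual representation of $L$, restricted to $G_p$, is trivial or equal to the Teichm\"uller character $\omega$.
\end{description}
Then $\cZ(\Q,D)$ and $\cZ(\Q,D^\star)$ are pseudo-null, and in $Z^2(R)$ one has
\[
c_2\left(\frac{R}{(\theta_\One,\theta_\Two)}\right)
=c_2\big(\cZ(\Q,D)\big)+c_2\big(\cZ(\Q,D^\star)\big)
+\sum_{l\in\Sigma_0}c_2\Big(\big(H^0(\Q_l,D)^\vee\big)_\pn\Big).
\]
\end{Theorem}

Here $D=L\otimes_R R^\vee$ and $\Fil_jD=\Fil_jL\otimes_RR^\vee$. With $I_p\subset G_p$ the inertia group,
\begin{align*}
\Sel_j(\Q,D)&=\ker\Big(H^1(G_\Sigma,D)\to H^1(I_p,D/\Fil_jD)\oplus\bigoplus_{l\in\Sigma_0}H^1(\Q_l,D)\Big),\\
\cZ(\Q,D)&=\big(\Sel_\One(\Q,D)\cap\Sel_\Two(\Q,D)\big)^\vee .
\end{align*}
Let $T=\Hom_R(L,R(1))$ be the Tate dual of $L$, and let $T_j\subset T$ be the annihilator of $\Fil_jL$. Replacing $(L,\Fil_jL)$ by $(T,T_j)$ in these definitions gives $D^\star$, $\Sel_j(\Q,D^\star)$ and $\cZ(\Q,D^\star)$.

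Our proof uses GOR only in its last step, and that step can be done without it.

\begin{Theorem}\label{second}
Theorem \ref{main} remains true when GOR is omitted.
\end{Theorem}

\subsection{Earlier work and the method of proof}

The proof in \cite{LP22} verifies the hypotheses of a general theorem \cite[Theorem 4.3]{LP19}, modelled on \cite{BCG}. It revolves around an auxiliary dual Selmer group of rank one. One shows that the global-to-local map defining it is surjective, that it is torsion-free, that it has finite projective dimension at every height two prime, and that its reflexive hull is free. The cokernel of the map to the hull is then computed with the duality theorems of Nekov\'a\v{r} \cite{Nek}.

The shortest earlier treatment of such formulas that we know is Kataoka's \cite{Kat1,Kat2}, which uses perfect complexes. He maps an exterior power of the auxiliary module to the determinant of a complex and describes the cokernel by the Fitting ideal of an $\Ext^1$. He rewrites this as an $\Ext^2$ of that $\Ext^1$, and identifies the $\Ext^1$ through a duality theorem that keeps track of the bad primes \cite[Theorem 1.1, Corollary 1.2, Theorem 1.3]{Kat2}. His results concern Iwasawa algebras of abelian $p$-adic Lie groups and do not include Theorem \ref{main}.

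We use a single complex $P^1\to P^2$ of free modules. It computes the cohomology of $T$ with the condition $T_\One+T_\Two$ at $p$ and with \emph{no} condition at the primes of $\Sigma_0$. The main conjectures show that its kernel is generated by one vector $z\in P^1$. If $J$ is the ideal generated by the coordinates of $z$, then
\[
(\theta_\One,\theta_\Two)\subset J\subset R .
\]
An elementary lemma on linear forms gives $J/(\theta_\One,\theta_\Two)\cong\cZ(\Q,D^\star)$. Local duality gives $c_2(R/J)=c_2(H^2(P)_\pn)$, and the Poitou--Tate sequence breaks $H^2(P)_\pn$ into the remaining terms of the formula. The auxiliary module and its structural properties are not needed, and neither are determinants or Fitting ideals. No result of \cite{LP19,LP22,Kat1,Kat2} is used.

\begin{remark}
Several ideas are inherited. Cutting $R/(\theta_\One,\theta_\Two)$ into two pieces comes from \cite{BCG}, the sum of the two local conditions from \cite{LP19}, and the use of perfect complexes in this subject from \cite{Kat1}. The reflexivity argument in Proposition \ref{generator} appears, for a different module, in \cite[Section 5]{LP22}, and $z$ is an algebraic counterpart of the zeta elements of Kato and Perrin-Riou. Lemma \ref{forms} is a concrete form of the classical fact that Iwasawa adjoints ignore pseudo-null submodules; see \cite{Jan}.
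\end{remark}

\begin{remark}
The paper \cite{LP22} also contains a separate theorem on principal divisors. We neither use nor discuss it.
\end{remark}

\section{Structural properties of Selmer complexes}\label{structure}

We work in a more general setting. Let $R=\cR[[\Gamma]]$, where $\cR$ is an integrally closed domain, finite over a power series ring over $\Z_p$, with residue field $k$. Let $L$ be the free $R$-module underlying $\varrho\otimes\kappa^{-1}$ for a continuous representation $\varrho:G_\Sigma\to\mathrm{GL}_d(\cR)$, and let $d^+$ be the rank of the part of $L$ fixed by complex conjugation $c$. We are given $G_p$-stable submodules $\Fil_\One L$ and $\Fil_\Two L$ with the following property.
\begin{description}
\item[FIL ---] For some basis of $L$, each $\Fil_jL$ is spanned by $d^+$ basis vectors, and exactly $d^+-1$ of these are common to both.
\end{description}
We assume MC, GCD and Loc$_p$(0). Put $T_+=T_\One+T_\Two$. The dual basis shows that $T_\One\cap T_\Two$, $T_j$ and $T_+$ are direct summands of the $R$-module $T$, with
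\[
\rank T_+/T_j=1,\qquad \rank T/T_+=d^+-1 .
\]
Also $\rank T^{c=-1}=d^+$. Unadorned tensor products are over $R$.

\subsection{Galois cohomology}

We use three standard facts. Let $\cG$ be $G_\Sigma$ or $G_v$ for a finite place $v$, and let $U$ be a finite free $R$-module with a continuous action of $\cG$.

\begin{description}
\item[(A)] The complex of continuous cochains $\RG(\cG,U)$ is perfect. For $M\in\{R,k,R^\vee\}$ the natural map $\RG(\cG,U)\Lotimes M\to\RG(\cG,U\otimes M)$ is a quasi-isomorphism.
\item[(B)] For a finite-dimensional $k$-representation $V$ of $\cG$, one has $H^i(\cG,V)=0$ for $i>2$. The sum $\sum_i(-1)^i\dim H^i(\cG,V)$ is $-\dim V^{c=-1}$ for $G_\Sigma$, is $-\dim V$ for $G_p$, and is $0$ for $G_l$ with $l\neq p$.
\item[(C)] Local Tate duality gives $H^i(\Q_v,U)\cong H^{2-i}(\Q_v,U^\vee(1))^\vee$, and likewise for $V$. Since $T^\vee(1)=D$, the Poitou--Tate exact sequence ends with
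\begin{multline*}
H^1(G_\Sigma,T)\to\bigoplus_{v}H^1(\Q_v,T)\to H^1(G_\Sigma,D)^\vee\\
\to H^2(G_\Sigma,T)\to\bigoplus_{v}H^2(\Q_v,T)\to H^0(G_\Sigma,D)^\vee\to0,
\end{multline*}
where $v$ runs through $\Sigma_0\cup\{p\}$.
\end{description}

For (A), see \cite[Proposition 1.6.5]{FK}. The base change statement there, applied to the square-zero extension $R\oplus M$, covers all finite modules $M$, and $R^\vee$ is the union of its finite submodules. For (B) and (C), see \cite[Chapters VII and VIII]{NSW}; the statements in (C) are inverse limits of those for finite modules.

Since $R$ is local, every perfect complex $C$ has a \emph{minimal model}: a quasi-isomorphic complex whose term in degree $i$ is free of rank $\dim_kH^i(C\Lotimes k)$.

\subsection{Local cohomology groups}

\begin{lemma}\label{atp}
Let $U=U'/U''$, where $U''\subset U'$ are $G_p$-stable direct summands of the $R$-module $L$, or of $T$.
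\begin{enumerate}
\item $\RG(\Q_p,U)\cong R^{\rank U}[-1]$. Hence, for $M\in\{R,k,R^\vee\}$, the group $H^i(\Q_p,U\otimes M)$ vanishes for $i\neq1$, and $H^1(\Q_p,-\otimes M)$ preserves short exact sequences of such modules.
\item The restriction map $H^1(\Q_p,U\otimes R^\vee)\to H^1(I_p,U\otimes R^\vee)$ is injective. Hence $I_p$ may be replaced by $G_p$ in the definition of the Selmer groups.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis Loc$_p$(0) is invariant under Tate duality. Together with (C), it gives $H^0(\Q_p,U\otimes k)=H^2(\Q_p,U\otimes k)=0$. By (A) and (B), the minimal model is as stated in (1).

The kernel in (2) is the cokernel of $\mathrm{Frob}_p-1$ on the Artinian module $(U\otimes R^\vee)^{I_p}$. This endomorphism is injective by (1), so it is surjective.
\end{proof}

Let $K=[K^0\to K^1\to K^2]$ be a minimal model of $\bigoplus_{l\in\Sigma_0}\RG(\Q_l,T)$. By (C),
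\begin{equation}\label{H2K}
H^2(K)\cong\bigoplus_{l\in\Sigma_0}H^0(\Q_l,D)^\vee .
\end{equation}

\begin{lemma}\label{atl}
The cohomology of $K$ is torsion. The module $H^2(K)$ is killed by an element $h\in R$ whose image in $k[[\Gamma]]$ is non-zero.
\end{lemma}

\begin{proof}
For $l\in\Sigma_0$, let $\sigma\in G_l$ lift Frobenius. The element $\gamma=\kappa(\sigma)$ has infinite order, so its powers are linearly independent in $k[[\Gamma]]$. On both $L$ and $T$, the determinant of $\sigma-1$ is a unit times a monic polynomial in $\gamma$ over $\cR$. Both determinants therefore have non-zero image in the domain $k[[\Gamma]]$. The first kills $H^0(\Q_l,D)$, and we let $h$ be its product over $l$. The second shows that $H^0(K)=0$. Finally $K$ has Euler characteristic zero by (B), so $H^1(K)$ is torsion as well.
\end{proof}

\subsection{A complex with two terms}

Let $P$ be a minimal model of
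\[
\Cone\big(\RG(G_\Sigma,T)\to\RG(\Q_p,T/T_+)\big)[-1].
\]
For $M\in\{R,k,R^\vee\}$, fact (A) and Lemma \ref{atp} give an exact sequence
\begin{multline}\label{cone}
0\to H^1(P\otimes M)\to H^1(G_\Sigma,T\otimes M)\to H^1(\Q_p,(T/T_+)\otimes M)\\
\to H^2(P\otimes M)\to H^2(G_\Sigma,T\otimes M)\to0 .
\end{multline}
For $i\neq1,2$ they give $H^i(P\otimes k)=H^i(G_\Sigma,T\otimes k)$, which is zero by (B) and Loc$_p$(0). Therefore, using (B) again,
\begin{equation}\label{ranks}
P=[P^1\xrightarrow{\ \partial\ }P^2],\qquad \rank P^1-\rank P^2=d^+-(d^+-1)=1 .
\end{equation}

Restriction to the primes of $\Sigma_0$ defines a morphism $r:P\to K$. For $j\in\{\One,\Two\}$, restriction to $p$ defines a morphism
\[
\lambda_j:P\to\Cone\big(\RG(\Q_p,T/T_j)\to\RG(\Q_p,T/T_+)\big)[-1]\cong\RG(\Q_p,T_+/T_j)\cong R[-1].
\]
As $P$ is a bounded complex of free modules, we may take these to be chain maps. Thus $\lambda_j$ is a linear form on $P^1$. It sends a class in $H^1(P\otimes M)\subset H^1(G_\Sigma,T\otimes M)$ to its image in $H^1(\Q_p,(T/T_j)\otimes M)$, which lies in the submodule $H^1(\Q_p,(T_+/T_j)\otimes M)\cong M$.

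\section{Hida families}\label{hida}

\begin{lemma}\label{check}
Both settings of the introduction satisfy FIL. Under GOR, the ring $R$ is Gorenstein.
\end{lemma}

\begin{proof}
Complex conjugation has trace zero on $L_F$, hence on $L$, so $d^+=d/2$. For each family choose a basis $e_0,e_1$ with $e_1$ spanning $\Fil$. Their tensor products form a basis of $L$ indexed by binary words. The words spanning the two submodules are listed below, and FIL follows.
\[
\begin{array}{l|ll}
 &\Fil_\One L&\Fil_\Two L\\ \hline
\text{two families}&11,\ 10&11,\ 01\\
\text{three families}&111,\ 110,\ 101,\ 100\quad&111,\ 110,\ 101,\ 011
\end{array}
\]

Assume GOR, and let $\varpi$ be a uniformizer of $O$. The Cohen--Macaulay ring $R_F$ is free over $O[[x_F]]$, and $R_F/(\varpi,x_F)$ is Gorenstein. The same holds for $G$ and $H$. So $\varpi$, the weight variables and the cyclotomic variable form a regular sequence in $R$, and the quotient is a tensor product of finite Gorenstein algebras over $O/\varpi$. A finite algebra over a field is Gorenstein exactly when it is isomorphic, as a module over itself, to its linear dual. This property passes to tensor products. Hence the quotient is Gorenstein, and so is $R$.
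\end{proof}

\section{The modules $\cZ(\Q,D)$ and $\cZ(\Q,D^\star)$}\label{description}

We return to the setting of Section \ref{structure}. The module $\cZ(\Q,D)$ is a quotient of both $\Sel_j(\Q,D)^\vee$. By MC, a height one prime in its support would contain $\theta_\One$ and $\theta_\Two$. So $\cZ(\Q,D)$ is pseudo-null by GCD.

\subsection*{Description of $\cZ(\Q,D)$}

\begin{proposition}\label{generator}\leavevmode
\begin{enumerate}
\item The map $r:H^2(P)\to H^2(K)$ is surjective. Its kernel $Y$ is pseudo-null, and $c_2(Y)=c_2(\cZ(\Q,D))$.
\item The module $H^1(P)$ is free on one generator $z$, and $\lambda_j(z)\in\theta_jR^\times$ for $j\in\{\One,\Two\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $T'\in\{T_\One,T_\Two,T_+\}$, let $S(T')$ be the quotient of $H^1(G_\Sigma,D)^\vee$ by the image of
\[
H^1(\Q_p,T')\oplus\bigoplus_{l\in\Sigma_0}H^1(\Q_l,T).
\]
Since $T_j^\vee(1)=D/\Fil_jD$, local Tate duality and Lemma \ref{atp}(2) give $S(T_j)=\Sel_j(\Q,D)^\vee$. The group $H^2(\Q_p,T_\One\cap T_\Two)$ vanishes, so $H^1(\Q_p,T_+)=H^1(\Q_p,T_\One)+H^1(\Q_p,T_\Two)$. Hence $S(T_+)=\cZ(\Q,D)$.

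Lemma \ref{atp} gives $H^2(\Q_p,T)=0$ and $H^0(G_\Sigma,D)=0$. Dividing the second and third terms of the Poitou--Tate sequence by the module displayed above and by its image, we obtain the exact sequence
\begin{equation}\label{PT}
H^1(G_\Sigma,T)\to H^1(\Q_p,T/T')\to S(T')\to H^2(G_\Sigma,T)\to H^2(K)\to0 .
\end{equation}

(1) Compare \eqref{PT} for $T'=T_+$ with \eqref{cone} for $M=R$. The map in question is the composite of the surjections $H^2(P)\to H^2(G_\Sigma,T)\to H^2(K)$. Both $Y$ and $\cZ(\Q,D)$ are extensions of the kernel of $H^2(G_\Sigma,T)\to H^2(K)$ by the cokernel of $H^1(G_\Sigma,T)\to H^1(\Q_p,T/T_+)$. So they have the same length at every prime.

(2) In \eqref{PT} for $T'=T_j$, consider the submodule $H^1(\Q_p,T_+/T_j)\cong R$ of the second term. Its preimage in the first term is $H^1(P)$, and the quotient of the third term by its image is $S(T_+)$. This gives an exact sequence
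\[
H^1(P)\xrightarrow{\ \lambda_j\ }R\to\Sel_j(\Q,D)^\vee\to\cZ(\Q,D)\to0 .
\]
Put $\fa_j=\lambda_j(H^1(P))$. The last term is pseudo-null, so MC gives $\fa_jR_\fp=\theta_jR_\fp$ for every height one prime $\fp$.

By (1) and Lemma \ref{atl}, the module $H^2(P)$ is torsion. So the torsion-free module $H^1(P)$ has rank one by \eqref{ranks}, and $\lambda_j$ maps it isomorphically onto $\fa_j\neq0$. Since $R=\bigcap_\fp R_\fp$, the kernel of a map of finite free modules is the intersection of its localizations at height one primes. This applies to $H^1(P)$, and gives $\fa_j=\bigcap_\fp\theta_jR_\fp=\theta_jR$.
\end{proof}

\subsection*{Description of $\cZ(\Q,D^\star)$}

Define
\[
J=\{\xi(z):\xi\in\Hom_R(P^1,R)\},
\]
the ideal generated by the coordinates of $z$. It contains $\theta_\One$ and $\theta_\Two$ by Proposition \ref{generator}(2). We write $\partial$ for the differentials of $K$ as well as that of $P$.

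\begin{lemma}\label{forms}
A linear form $\xi:P^1\to R$ vanishes at $z$ if and only if
\[
\xi=\alpha\circ\partial+\eta\circ r
\]
for some linear forms $\alpha:P^2\to R$ and $\eta:K^1\to R$ with $\eta\circ\partial=0$.
\end{lemma}

\begin{proof}
Such an $\eta$ induces a map $H^1(K)\to R$, which is zero because $H^1(K)$ is torsion. So every form of the given shape vanishes at $z$.

Conversely, suppose that $\xi(z)=0$. Since $z$ generates the kernel of $\partial$, we can write $\xi=\alpha'\circ\partial$ with $\alpha':P^2\to\Frac(R)$. Then $\alpha'$ induces a map
\[
H^2(P)\to\Frac(R)/R .
\]
The target has no non-zero pseudo-null submodule, because $R=\bigcap_\fp R_\fp$. By Proposition \ref{generator}(1), the map therefore factors through $H^2(K)=K^2/\partial K^1$. As $K^2$ is free, we can lift the resulting map to $\beta:K^2\to\Frac(R)$. By construction, $\eta=\beta\circ\partial$ and $\alpha=\alpha'-\beta\circ r$ take values in $R$. They satisfy $\eta\circ\partial=0$ and $\alpha\circ\partial+\eta\circ r=\alpha'\circ\partial=\xi$.
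\end{proof}

\begin{proposition}\label{Zstar}
There is an isomorphism $\cZ(\Q,D^\star)\cong J/(\theta_\One,\theta_\Two)$.
\end{proposition}

\begin{proof}
By \eqref{cone} for $M=R^\vee$, the description of $\lambda_j$ and Lemma \ref{atp}(2), the intersection $\Sel_\One(\Q,D^\star)\cap\Sel_\Two(\Q,D^\star)$ is the kernel of
\[
(\lambda_\One,\lambda_\Two,r):H^1(P\otimes R^\vee)\to R^\vee\oplus R^\vee\oplus H^1(K\otimes R^\vee).
\]
Take Pontryagin duals, using $(E\otimes R^\vee)^\vee=\Hom_R(E,R)$ for finite free $E$. The dual of $H^1(P\otimes R^\vee)$ is $\Hom_R(P^1,R)$ modulo the forms $\alpha\circ\partial$. The elements of the dual of $H^1(K\otimes R^\vee)$ are the classes of the forms $\eta$ on $K^1$ with $\eta\circ\partial=0$. Hence $\cZ(\Q,D^\star)$ is the quotient of $\Hom_R(P^1,R)$ by the submodule generated by $\lambda_\One$, $\lambda_\Two$ and all the forms $\alpha\circ\partial+\eta\circ r$.

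By Lemma \ref{forms}, these last forms make up the kernel of the surjection $\Hom_R(P^1,R)\to J$, $\xi\mapsto\xi(z)$. This surjection sends $\lambda_j$ to a unit multiple of $\theta_j$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

By Lemma \ref{check}, the results of Sections \ref{structure} and \ref{description} apply. We have seen that $\cZ(\Q,D)$ is pseudo-null. By GCD and Proposition \ref{Zstar}, so are $\cZ(\Q,D^\star)$ and $R/J$, and
\begin{equation}\label{one}
c_2\big(R/(\theta_\One,\theta_\Two)\big)=c_2\big(\cZ(\Q,D^\star)\big)+c_2(R/J).
\end{equation}

An extension of pseudo-null modules is pseudo-null. So Proposition \ref{generator}(1) gives an exact sequence $0\to Y\to H^2(P)_\pn\to H^2(K)_\pn\to0$. With \eqref{H2K}, this yields
\begin{equation}\label{two}
c_2\big(H^2(P)_\pn\big)=c_2\big(\cZ(\Q,D)\big)+\sum_{l\in\Sigma_0}c_2\Big(\big(H^0(\Q_l,D)^\vee\big)_\pn\Big).
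\end{equation}

It remains to prove that
\begin{equation}\label{three}
c_2(R/J)=c_2\big(H^2(P)_\pn\big).
\end{equation}
The free resolution
\begin{equation}\label{resolution}
0\to R\xrightarrow{\ z\ }P^1\xrightarrow{\ \partial\ }P^2\to H^2(P)\to0
\end{equation}
shows that $\Ext^2_R(H^2(P),R)\cong R/J$. Recall Grothendieck's local duality \cite[Corollary 3.5.9]{BH}: if $M$ is a finitely generated module over a two-dimensional Gorenstein local ring $A$, then the largest finite length submodule of $M$ is the Matlis dual of $\Ext^2_A(M,A)$. In particular the two modules have the same length. For a height two prime $\cQ$, take $M=H^2(P)_\cQ$ and $A=R_\cQ$, which is Gorenstein by Lemma \ref{check}. The two modules are then $(H^2(P)_\pn)_\cQ$ and $(R/J)_\cQ$. This proves \eqref{three}, and Theorem \ref{main} follows from \eqref{one}, \eqref{two} and \eqref{three}. \qed

\section{Proof of Theorem \ref{second}}

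We must prove \eqref{three} without GOR. We need two lemmas, both known, and we include their proofs. The first is the observation behind the condition Reg(0) of \cite{LP19}; compare \cite[Proposition 4.17]{Pal}.

\begin{lemma}\label{regular}
If a height two prime $\cQ$ lies in the support of $H^2(K)$, then $R_\cQ$ is regular.
\end{lemma}

\begin{proof}
Write $R=\cR[[x]]$, $\fq=\cQ\cap\cR$ and $\cQ_0=\cQ\cap\cR[x]$. The prime $\cQ$ contains the element $h$ of Lemma \ref{atl}. Weierstrass preparation and division for $h$ show that $\cQ=\cQ_0R$. Primes of $\cR$ extend to primes of $R$, and $\fq R\subsetneq\cQ$ because $h\notin\fq R$. So $\fq$ has height at most one, and $\fq\cR_\fq$ is principal. The ring $\cR_\fq[x]/\fq\cR_\fq[x]$ is a principal ideal domain, so $\cQ_0\cR_\fq[x]$ is generated by two elements. These also generate $\cQ R_\cQ$.
\end{proof}

The second lemma is a case of a length formula of Buchsbaum and Rim \cite{BR}. The proof below is the usual induction from the theory of linkage \cite{PS}.

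\begin{lemma}\label{linkage}
Let $(A,\fm)$ be a two-dimensional Cohen--Macaulay local ring. Let $M$ be an $A$-module of finite length and finite projective dimension such that $M^\circ=\Ext^2_A(M,A)$ is cyclic. Then $\len M=\len M^\circ$.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the class of modules of finite length and finite projective dimension. A non-zero $N\in\mathcal{C}$ has projective dimension two, and $\Ext^i_A(N,A)=0$ for $i\neq2$. So the dual of a minimal free resolution of $N$ is a minimal free resolution of $N^\circ$, and $N\mapsto N^\circ$ is an exact duality on $\mathcal{C}$. The function $\delta(N)=\len N-\len N^\circ$ is thus additive, and $\delta(N^\circ)=-\delta(N)$. For a regular sequence $f,g$, the Koszul complex gives $(A/(f,g))^\circ\cong A/(f,g)$, so $\delta(A/(f,g))=0$.

It suffices to show that $\delta(A/\fa)=0$ whenever $0\neq A/\fa\in\mathcal{C}$. We use induction on the minimal number of generators $\mu(\fa)$, which is at least two. By prime avoidance there is a regular sequence $f,g$ in $\fa$ that is linearly independent in $\fa/\fm\fa$. Then $N=\fa/(f,g)$ lies in $\mathcal{C}$, and
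\[
\mu(N)=\mu(\fa)-2,\qquad \delta(A/\fa)=-\delta(N)=\delta(N^\circ).
\]
If $N=0$, we are done. Otherwise $N^\circ$, being a quotient of $(A/(f,g))^\circ$, has the form $A/\fb$. Its minimal resolution is $0\to A^{\mu(\fb)-1}\to A^{\mu(\fb)}\to A$, and dualizing gives $\mu(N)=\mu(\fb)-1$. So $\mu(\fb)=\mu(\fa)-1$, and $\delta(N^\circ)=0$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
We compare the two sides of \eqref{three} at a height two prime $\cQ$. If $H^2(K)_\cQ\neq0$, then $R_\cQ$ is Gorenstein by Lemma \ref{regular}, and the argument of Section \ref{proofmain} applies. Otherwise $M=H^2(P)_\cQ=Y_\cQ$ has finite length. By \eqref{resolution}, it has finite projective dimension and $M^\circ\cong(R/J)_\cQ$. The ring $R_\cQ$ is normal of dimension two, hence Cohen--Macaulay, so Lemma \ref{linkage} gives $\len M=\len(R/J)_\cQ$. Thus \eqref{three} holds. The proofs of \eqref{one} and \eqref{two} did not use GOR, and the theorem follows.
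\end{proof}

\end{document}
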